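\documentclass[a4paper,10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{A Heat Equation Proof of the Asymptotic Lower Bounds for Riesz and Gauss Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hardin, Michaels and Saff bounded the constant $C_{s,d}$, which governs minimal Riesz $s$-energy for $s>d$, from below by a series over the zeros of the Bessel function $J_{d/2}$. We give a short proof of their bound for all $d\ge1$ and $s>d$. It consists of two applications of the comparison principle for the heat equation in the unit ball of $\R^{d+2}$, and it uses no interpolation, quadrature or orthogonal polynomials. The same argument proves the bound of Cohn and de Courcy-Ireland for the Gaussian energy of configurations of prescribed density.
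\end{abstract}

\section{Introduction}

The least energy of a large system of repelling points is known exactly in very few dimensions, so lower bounds valid in every dimension are of interest. Two such bounds, one for Riesz and one for Gaussian potentials, have been obtained by linear programming \cite{HMS,CdCI}. The purpose of this paper is to derive both from the positivity of the heat kernel of a ball.

We first fix notation. The \emph{Riesz $s$-energy} of a configuration $\omega_N=\{x_1,\dots,x_N\}$ and the \emph{minimal $N$-point energy} of a compact set $A\subset\R^p$ are
\[
E_s(\omega_N):=\sum_{j\ne k}|x_j-x_k|^{-s},\qquad
\mathcal{E}_s(A,N):=\inf_{\omega_N\subset A}E_s(\omega_N).
\]
A set is \emph{$d$-rectifiable} if it is a Lipschitz image of a bounded subset of $\R^d$. We write $\mathcal{H}_d$ for Hausdorff measure, scaled to agree with volume on $\R^d$, and $B^d(R)$ for the closed ball of radius $R$ about $0$ in $\R^d$. For $s>d$, the growth of the minimal energy is described by the \emph{Poppy-seed bagel theorem}.

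\begin{theorem}[\cite{HS,BHS08}]\label{thm.poppy}
Let $s>d$. There is a constant $C_{s,d}\in(0,\infty)$ such that every compact $d$-rectifiable set $A\subset\R^p$ with $\mathcal{H}_d(A)>0$ satisfies
\[
\lim_{N\to\infty}\frac{\mathcal{E}_s(A,N)}{N^{1+s/d}}=\frac{C_{s,d}}{\mathcal{H}_d(A)^{s/d}}.
\]
\end{theorem}

We use this result only for $A=[0,1]^d$, where it serves as the definition of $C_{s,d}$.

One has $C_{s,1}=2\zeta(s)$ \cite{MMRS}. In dimensions $8$ and $24$ the constant is determined by the universal optimality of the $E_8$ and Leech lattices \cite{CKMRV}, and a recent preprint \cite{OpenAI} gives the corresponding result for the triangular lattice in the plane. For general $d$, a lower bound was found by Brauchart, Hardin and Saff \cite{BHS12}. The following stronger one is the main theorem of Hardin, Michaels and Saff.

\begin{theorem}[\cite{HMS}]\label{thm.riesz}
Let $d\ge1$, and let $z_1<z_2<\cdots$ be the positive zeros of $J_{d/2}$. For every $s>d$,
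\[
C_{s,d}\ge A_{s,d}:=\bigg[\frac{\pi^{\frac{d+1}{2}}\Gamma(d+1)}{\Gamma(\frac{d+1}{2})}\bigg]^{s/d}
\frac{4}{\lambda_d\Gamma(d+1)}\sum_{m=1}^\infty\frac{z_m^{d-s-2}}{J_{d/2+1}(z_m)^2},
\]
where $\lambda_d:=\sqrt{\pi}\,\Gamma(\frac d2)/\Gamma(\frac{d+1}{2})$.
\end{theorem}

It is convenient to set
\begin{equation}\label{eq.constants}
\rho_0:=\frac{\vol(B^d(1))}{(2\pi)^d},\qquad
w_m:=\frac{d\,z_m^{d-2}}{2^{d-1}\Gamma(\frac d2+1)^2J_{d/2+1}(z_m)^2}.
\end{equation}
By the duplication formula $\Gamma(d+1)=2^d\pi^{-1/2}\Gamma(\frac{d+1}2)\Gamma(\frac d2+1)$, the bracket in Theorem~\ref{thm.riesz} equals $2^d\pi^{d/2}\Gamma(\frac d2+1)=1/\rho_0$, and $\lambda_d\Gamma(d+1)=2^{d+1}\Gamma(\frac d2+1)^2/d$. Hence
\begin{equation}\label{eq.A}
A_{s,d}=\rho_0^{-s/d}\sum_{m=1}^\infty w_mz_m^{-s}.
\end{equation}

We turn to Gaussian potentials. For $\alpha>0$, denote the Gaussian energy per point by
\[
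G_\alpha(\omega_N):=\frac1N\sum_{j\ne k}e^{-\alpha|x_j-x_k|^2}.
\]
An infinite configuration $\mathcal{C}\subset\R^d$ has \emph{density} $\rho$ if $\#(\mathcal{C}\cap B^d(R))/\vol(B^d(R))\to\rho$ as $R\to\infty$. Its \emph{lower Gaussian energy} is $\liminf_{R\to\infty}G_\alpha(\mathcal{C}\cap B^d(R))$. Cohn and de Courcy-Ireland \cite{CdCI} bounded this quantity from below, and their result was reproved in \cite{HMS}. We prove it with the ball replaced by an arbitrary container.

\begin{theorem}\label{thm.gauss}
Let $D\subset\R^d$ be compact with $\vol(D)>0$, and let $\rho>0$. Suppose that $L_n\to\infty$ and that $X_n$ is a configuration of $N_n$ points in $L_nD$, where
\begin{equation}\label{eq.density}
\liminf_{n\to\infty}\frac{N_n}{\vol(L_nD)}\ge\rho.
\end{equation}
Then, for every $\alpha>0$,
\[
\liminf_{n\to\infty}G_\alpha(X_n)\ge\sum_{m=1}^\infty w_m\exp\big(-\alpha(\rho_0/\rho)^{2/d}z_m^2\big).
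\]
\end{theorem}

The choice $D=B^d(1)$, $X_n=\mathcal{C}\cap B^d(L_n)$ gives the bound of \cite{CdCI}. There the factor $(\rho_0/\rho)^{1/d}$ is written as $1/(\pi R_\rho)$, with $\vol(B^d(R_\rho/2))=\rho$. The choice $D=[0,1]^d$ will give Theorem~\ref{thm.riesz}.

We know of two earlier proofs of Theorem~\ref{thm.riesz}. The proof in \cite{HMS} starts from the universal lower bound for spherical codes \cite{BDHSS}, which rests on Levenshtein's quadrature and on the positive definiteness of certain Hermite interpolants, and then passes to the limit by means of asymptotics for Jacobi polynomials. The second, pointed out in \cite{HMS}, combines the Gaussian bound of \cite{CdCI} with a description of $C_{s,d}$ by infinite configurations \cite{HLSS}. In \cite{CdCI} the Gaussian is interpolated at infinitely many Bessel zeros, the interpolant is shown to be positive definite through a theorem of Cohn and Kumar on orthogonal polynomials \cite{CK}, and the bound is evaluated by the quadrature formula of Ben Ghanem and Frappier \cite{BGF}.

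None of these tools is needed below. We attach to the configuration a finite sum $M(r,q,t)$, symmetric in $r$ and $q$, that solves the radial heat equation of $\R^{d+2}$ in $(r,t)$. The value $M(1,1,t)$ is at least $1$ for a trivial reason, and $M(0,0,t)$ is $1$ plus the Gaussian energy. One comparison takes us from $(1,1)$ to $(0,1)$, and a second from $(1,0)$ to $(0,0)$. The numbers $z_m^2$ enter only at the end, as Dirichlet eigenvalues.

Several ingredients are borrowed. The two kinds of positivity that we use, of a function and of its Fourier transform, are those of the linear programming method \cite{CK,CdCI}. The squared Bessel function in $M(1,1,t)$ occurs in the proof by Cohn and Elkies \cite{CE} of Levenshtein's packing bound. It is classical that averages over $d$-dimensional balls obey a radial equation in dimension $d+2$; for the probabilistic form of this fact see \cite{Pitman,ACM}. Comparing heat flows with a model ball goes back at least to Bandle \cite{Bandle} and to Cheeger and Yau \cite{CY}, and a heat kernel comparison is also among the tools of \cite{OpenAI}. Lemma~\ref{lem.low} is a standard kind of estimate for exponential sums (cf.\ \cite{Mont}) and replaces the subtraction of a uniform background in \cite{CdCI}. The passage from Gaussians to inverse powers is as in \cite{CdCI,HMS}. What we believe to be new is the use of $M$ and the twofold comparison.

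The paper is arranged as follows. Section~\ref{sec.heat} recalls the heat kernel of the ball and establishes three short lemmas. Section~\ref{sec.proofs} contains the proofs of Theorems~\ref{thm.gauss} and~\ref{thm.riesz}. Section~\ref{sec.num} checks the constants in dimensions $1$ and $2$.

\section{Heat Kernel and Fourier Bounds}\label{sec.heat}

For a probability measure $\mu$ on $\R^d$, put $\widehat\mu(x):=\int e^{i\langle x,\xi\rangle}d\mu(\xi)$. Let
\[
\Omega(v):=\Gamma(\tfrac d2+1)\,(2/v)^{d/2}J_{d/2}(v).
\]
This is an even entire function with $\Omega(0)=1$ and positive zeros $z_m$. It plays two roles. First, if $\beta_r$ is the uniform probability measure on $B^d(r)$, with $\beta_0:=\delta_0$, then
\begin{equation}\label{eq.ball}
\widehat{\beta_r}(x)=\Omega(r|x|),\qquad x\in\R^d.
\end{equation}
Second, Bessel's equation reads $\Omega''+\frac{d+1}{v}\Omega'+\Omega=0$. Thus, for every $a\ge0$,
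\begin{equation}\label{eq.caloric}
(y,t)\mapsto\Omega(a|y|)\,e^{-ta^2}\quad\text{is a smooth solution of }\partial_tu=\Delta u\text{ for }y\in\R^{d+2}.
\end{equation}
We shall also need the normalization $\int_0^1J_{d/2}(z_mr)^2r\,dr=\frac12J_{d/2+1}(z_m)^2$ (see \cite[Ch.~XVIII]{Watson}), which by \eqref{eq.constants} can be written
\begin{equation}\label{eq.norm}
\int_0^1\Omega(z_mr)^2r^{d+1}dr=\frac{d}{w_mz_m^2}.
\end{equation}

Let $U$ be the open unit ball of $\R^{d+2}$, and let $p_t(y)$ be its Dirichlet heat kernel with pole at the origin. We use the following textbook facts (see, e.g., \cite[Chs.~II and VII]{Chavel}).
\begin{itemize}
\item[(a)] The function $p_t(y)$ is smooth and nonnegative on $\overline U\times(0,\infty)$, solves the heat equation, and vanishes for $y\in\partial U$.
\item[(b)] For every $\varphi\in C(\overline U)$, we have $\int_Up_t\varphi\to\varphi(0)$ as $t\to0^+$.
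\item[(c)] With $\phi_m(y):=\Omega(z_m|y|)$, for each $t>0$ we have, uniformly on $\overline U$,
\[
p_t(y)=\sum_{m=1}^\infty e^{-tz_m^2}\frac{\phi_m(y)}{\int_U\phi_m^2}.
\]
\end{itemize}
Here (c) is the usual eigenfunction expansion. The $\phi_m$ are the radial Dirichlet eigenfunctions, and the other eigenfunctions obtained by separation of variables vanish at the origin.

The first lemma is the comparison principle, in a form that applies to sequences.

\begin{lemma}\label{lem.compare}
Let $u_n$ be smooth nonnegative solutions of the heat equation on $\overline U\times[0,\infty)$, and let $g\ge0$ be measurable on $U$. Suppose that
\begin{align*}
\liminf_{n\to\infty}u_n(y,t)&\ge1&&\text{for }|y|=1,\ t>0,\\
\liminf_{n\to\infty}u_n(y,0)&\ge1+g(y)&&\text{for }0<|y|<1.
\end{align*}
Then $\liminf_{n\to\infty}u_n(0,t)\ge1+\int_Up_tg$ for every $t>0$.
\end{lemma}

\begin{proof}
Let $k_\tau$ be the inward normal derivative of $p_\tau$ on $\partial U$. By (a), $k_\tau\ge0$. For a smooth nonnegative solution $u$, Green's identity gives
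\[
\frac{d}{d\tau}\int_Up_\tau(y)u(y,t-\tau)\,dy=-\int_{\partial U}k_\tau(y)u(y,t-\tau)\,dS(y).
\]
Integrating over $0<\tau<t$ and using (b), we obtain
\begin{equation}\label{eq.green}
u(0,t)=\int_Up_t(y)u(y,0)\,dy+\int_0^t\!\!\int_{\partial U}k_\tau(y)u(y,t-\tau)\,dS(y)\,d\tau.
\end{equation}
The case $u\equiv1$ shows that the two nonnegative kernels have total mass $1$. Now take $u=u_n$ and apply Fatou's lemma.
\end{proof}

The second lemma shows where the Bessel series comes from.

\begin{lemma}\label{lem.series}
For every $t>0$,
\[
\int_Up_t(y)\big(|y|^{-d}-1\big)\,dy=\sum_{m=1}^\infty w_me^{-tz_m^2}.
\]
\end{lemma}

\begin{proof}
The function $\psi(r):=\Omega(z_mr)$ satisfies $(r^{d+1}\psi')'=-z_m^2r^{d+1}\psi$, with $\psi(0)=1$ and $\psi(1)=0$. We integrate by parts. The boundary term $(r-r^{d+1})\psi'(r)$ vanishes at both ends, so
\[
z_m^2\int_0^1(r^{-d}-1)\psi\,r^{d+1}dr=-\int_0^1(r^{-d}-1)(r^{d+1}\psi')'\,dr=-d\int_0^1\psi'\,dr=d.
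\]
Dividing by \eqref{eq.norm} gives $\int_U(|y|^{-d}-1)\phi_m\big/\int_U\phi_m^2=w_m$. Since $|y|^{-d}$ is integrable on $U\subset\R^{d+2}$, the series in (c) may be integrated against $|y|^{-d}-1$ term by term.
\end{proof}

The last lemma is the only place where the density is used. For $X_n=\{x_1,\dots,x_{N_n}\}$, define
\[
S_n(\xi):=\frac1{N_n}\bigg|\sum_{j=1}^{N_n}e^{i\langle x_j,\xi\rangle}\bigg|^2,\qquad\xi\in\R^d.
\]

\begin{lemma}\label{lem.low}
Under the hypotheses of Theorem~\ref{thm.gauss}, for every $\epsilon>0$,
\[
\liminf_{n\to\infty}\int_{B^d(\epsilon)}S_n(\xi)\,d\xi\ge(2\pi)^d\rho.
\]
\end{lemma}

\begin{proof}
Let $\mu_n:=N_n^{-1}\sum_j\delta_{x_j/L_n}$, a probability measure on $D$. Then
\[
\int_{B^d(\epsilon)}S_n=\frac{N_n}{L_n^d}\int_{B^d(\epsilon L_n)}|\widehat{\mu_n}|^2.
\]
Pass to a subsequence along which the left side tends to its lower limit and $\mu_n$ converges weakly to a probability measure $\mu$ on $D$. Then $\widehat{\mu_n}\to\widehat\mu$ pointwise. By \eqref{eq.density} and Fatou's lemma, the lower limit is at least $\rho\vol(D)\int_{\R^d}|\widehat\mu|^2$. If this integral is infinite, we are done. Otherwise, by Plancherel's theorem, $\mu$ has a density $f\in L^2(D)$, and the Cauchy--Schwarz inequality gives
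\[
\vol(D)\int_{\R^d}|\widehat\mu|^2=(2\pi)^d\vol(D)\int_Df^2\ge(2\pi)^d\bigg(\int_Df\bigg)^2=(2\pi)^d.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm.gauss} and~\ref{thm.riesz}}\label{sec.proofs}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm.gauss}}]
Dilating $X_n$ and $L_n$ by $(\rho/\rho_0)^{1/d}$ replaces $\rho$ by $\rho_0$ and $\alpha$ by $\alpha(\rho_0/\rho)^{2/d}$. We may therefore assume that $\rho=\rho_0$. For $r,q,t\ge0$, define
\[
M_n(r,q,t):=\frac1{N_n}\sum_{j,k=1}^{N_n}\Omega(r|x_j-x_k|)\,\Omega(q|x_j-x_k|)\,e^{-t|x_j-x_k|^2}.
\]
This is symmetric in $r$ and $q$. By \eqref{eq.caloric}, for each fixed $q$ the function $(y,t)\mapsto M_n(|y|,q,t)$ is a smooth solution of the heat equation on $\overline U\times[0,\infty)$.

We record three inequalities. When $r=q$, all terms of the sum are nonnegative and those with $j=k$ equal $1$. Hence
\begin{equation}\label{eq.boundary}
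M_n(1,1,t)\ge1.
\end{equation}
Next, let $\gamma_t$ be the Gaussian probability measure with $\widehat{\gamma_t}(x)=e^{-t|x|^2}$, so that $\gamma_0=\delta_0$. By \eqref{eq.ball},
\begin{equation}\label{eq.positive}
M_n(r,q,t)=\int_{\R^d}S_n\,d(\beta_r*\beta_q*\gamma_t)\ge0.
\end{equation}
Finally, for $0\le r<q$ the density of $\beta_r*\beta_q$ equals $1/\vol(B^d(q))$ on $B^d(q-r)$. So \eqref{eq.positive} and Lemma~\ref{lem.low} yield
\begin{equation}\label{eq.initial}
\liminf_{n\to\infty}M_n(r,q,0)\ge\frac{(2\pi)^d\rho_0}{\vol(B^d(q))}=q^{-d},\qquad0\le r<q.
\end{equation}

We now apply Lemma~\ref{lem.compare} twice; nonnegativity is provided by \eqref{eq.positive}. First take $u_n(y,t)=M_n(|y|,1,t)$ and $g=0$. The boundary hypothesis is \eqref{eq.boundary}, and the initial hypothesis is \eqref{eq.initial} with $q=1$. We conclude that
\begin{equation}\label{eq.step}
\liminf_{n\to\infty}M_n(0,1,t)\ge1,\qquad t>0.
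\end{equation}
Then take $u_n(y,t)=M_n(0,|y|,t)$ and $g(y)=|y|^{-d}-1$. The boundary hypothesis is now \eqref{eq.step}, and the initial hypothesis is \eqref{eq.initial} with $r=0$. Together with Lemma~\ref{lem.series}, this gives
\[
\liminf_{n\to\infty}M_n(0,0,\alpha)\ge1+\sum_{m=1}^\infty w_me^{-\alpha z_m^2}.
\]
Since $M_n(0,0,\alpha)=1+G_\alpha(X_n)$, the theorem follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm.riesz}}]
Let $\omega_N$ be an $N$-point configuration of minimal $s$-energy in $D=[0,1]^d$. Put $L_N:=(N/\rho_0)^{1/d}$ and $X_N:=L_N\omega_N$, so that \eqref{eq.density} holds with $\rho=\rho_0$. From
\begin{equation}\label{eq.mellin}
a^{-s}=\frac1{\Gamma(s/2)}\int_0^\infty e^{-\alpha a^2}\alpha^{s/2-1}d\alpha,\qquad a>0,
\end{equation}
we get
\[
\rho_0^{s/d}\,\frac{\mathcal{E}_s(D,N)}{N^{1+s/d}}=\frac{E_s(X_N)}{N}=\frac1{\Gamma(s/2)}\int_0^\infty G_\alpha(X_N)\,\alpha^{s/2-1}d\alpha.
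\]
Let $N\to\infty$. By Fatou's lemma, Theorem~\ref{thm.gauss}, and \eqref{eq.mellin} once more,
\[
\rho_0^{s/d}C_{s,d}\ge\frac1{\Gamma(s/2)}\int_0^\infty\sum_{m=1}^\infty w_me^{-\alpha z_m^2}\alpha^{s/2-1}d\alpha=\sum_{m=1}^\infty w_mz_m^{-s}.
\]
In view of \eqref{eq.A}, this says that $C_{s,d}\ge A_{s,d}$.
\end{proof}

\begin{remark}
Although it is not needed for the proofs, one can read off a linear programming function from \eqref{eq.green}. That formula is linear in $u$, so it extends to the bounded solutions \eqref{eq.caloric}. With $K(\tau):=\int_{\partial U}k_\tau\,dS$ and $\ell_t(a):=\int_Up_t(y)\Omega(a|y|)\,dy$, it becomes
\[
e^{-ta^2}=\ell_t(a)+\Omega(a)\int_0^tK(\tau)e^{-(t-\tau)a^2}d\tau.
\]
Substituting this identity into itself shows that
\[
h_t(a):=\ell_t(a)+\Omega(a)\int_0^tK(\tau)\ell_{t-\tau}(a)\,d\tau
\]
differs from $e^{-ta^2}$ by $\Omega(a)^2$ times a nonnegative function. Thus $h_t$ lies below the Gaussian and touches it at every $z_m$. Moreover, $h_t(|x|)$ is positive definite on $\R^d$ by \eqref{eq.ball}, because $p_t$ and $K$ are nonnegative. In \cite{CdCI}, a function with these properties is constructed by Hermite interpolation.
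\end{remark}

\section{Numerics}\label{sec.num}

For $d=1$ we have $\Omega(v)=\sin(v)/v$, $z_m=\pi m$, $w_m=2$ and $\rho_0=1/\pi$. The bound in Theorem~\ref{thm.gauss} is then $2\sum_{m\ge1}e^{-\alpha m^2/\rho^2}$, which is the energy of $\rho^{-1}\mathbb{Z}$, and \eqref{eq.A} gives $A_{s,1}=2\zeta(s)$. Both bounds are sharp in this case.

For $d=2$ we have $\rho_0=1/(4\pi)$ and $w_m=J_2(z_m)^{-2}$. When $\rho=1$ and $\alpha=\pi$, the bound is $\sum_mw_me^{-z_m^2/4}$. With $z_1\approx3.83171$, $w_1\approx6.16465$, $z_2\approx7.01559$ and $w_2\approx11.1025$, the first two terms are about $0.15698$ and $0.00005$. Their sum agrees, to the digits shown, with the value $0.15702654\ldots$ tabulated in \cite{CdCI}. Comparisons of $A_{s,d}$ with lattice energies in dimensions $2$, $4$, $8$ and $24$ can be found in \cite[Section~4]{HMS}.

\end{document}
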